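\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\kz}{\mathfrak{z}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bnn}{\mathbf{n}}
\newcommand{\btt}{\mathbf{t}}
\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\ep}{\epsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ec}{\mathrm{Ec}}
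\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\CT}{CT}

\title{\bf An elementary proof of Chen's rationality theorem for the affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the split elements of $\mathfrak{gl}_{d+1}$, Zongbin Chen has shown that the point count of the fundamental domain of the affine Springer fiber is a function of the root valuation datum, and that its generating series is rational, with a denominator controlled by the nilpotent orbits. We prove this theorem, including the bound on the denominator, by counting lattices. A Wiener--Hopf factorization expresses the point count through lattices weighted by their index, and an averaging argument gives a finite linear recursion for the latter. No weighted orbital integral or germ expansion is needed.
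\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite field $k=\fq$ and an integer $d\ge 1$, and write $\co=k[\![\ep]\!]$ and $F=k(\!(\ep)\!)$. Let $\gamma=\diag(\gamma_1,\dots,\gamma_{d+1})$ have pairwise distinct entries in $\co$. The rational points of the \emph{affine Springer fiber} at $\gamma$ are the $\gamma$-stable lattices in $F^{d+1}$. There are infinitely many of them, and Chen \cite{c1} has cut out of the fiber a projective scheme $F_\gamma$, its \emph{fundamental domain}, whose definition is recalled in \S\ref{sec lattices}. After a permutation of the entries, there is $\bnn=(n_1,\dots,n_d)\in\bz_{\ge0}^d$ with
$$
\val(\gamma_i-\gamma_j)=\min(n_i,\dots,n_{j-1})\quad\text{for } i<j.
$$
It is called the \emph{root valuation datum} of $\gamma$. We assume $q\ge d+1$, only so that every $\bnn$ occurs. The characteristic is arbitrary.

For an interval $I\subset\{1,\dots,d+1\}$ with $|I|\ge2$, put
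\begin{equation}\label{def Delta}
t_I=\prod_{\{i,i+1\}\subset I}t_i,\qquad
\Delta_I=\prod_{M}\prod_{u}\Big(1-q^{\binom{|I|}{2}-d^M(u)}\,t_I\Big).
\end{equation}
Here $M$ runs over the Levi subgroups of $\gl_{|I|}$ containing the diagonal torus, $u$ runs over the nilpotent classes in the Lie algebra of $M$, and $d^M(u)=\frac12(\dim M_u-|I|)$, with $M_u$ the centralizer of $u$. Our aim is a short proof of the main theorem of \cite{c2}.

\begin{intro}[Chen; Theorem \ref{rationality}]\label{main}
The number $|F_\gamma(\fq)|$ is a function $F_{\bnn}(q)$ of the root valuation datum of $\gamma$. The series
$$
F(\btt)=\sum_{\bnn\in\bz_{\ge0}^d}F_{\bnn}(q)\,t_1^{n_1}\cdots t_d^{n_d}
$$
is a rational function, whose denominator divides $\prod_I\Delta_I^{\,d}$.
\end{intro}

This includes the bound of \cite{c2}, which is $\prod_i(1-t_i)$ times the $d$-th power of a product indexed by the Levi subgroups of $\gl_{d+1}$. Indeed, $\Delta_I$ is the factor of that product indexed by the Levi subgroup whose only block of size greater than $1$ is $I$.

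Chen's proof writes $|F_\gamma(\fq)|$ in terms of Arthur's weighted orbital integrals. It then determines the domain of validity of their germ expansion from DeBacker's homogeneity theorem, and establishes a parabolic descent for the germs. We keep the outline of his final induction, in which $\gamma$ is alternately divided by $\ep$ and split into blocks, but we apply it to a simpler object. For each subset $S\subset\{1,\dots,d+1\}$, a polynomial $P_S$ counts by their index the $\gamma$-stable lattices in $F^S$ whose coordinate projections all equal $\co$. Up to normalization, it is the numerator of the Quot zeta function studied in \cite{hj,ktr}. There are two things to prove. The first is that the $P_S$, refined by a Jordan type, satisfy a triangular linear recursion under $\gamma\mapsto\ep\gamma$ (\S\ref{sec homogeneity}). The second is that they determine the point count. Let $\gamma_S=\diag(\gamma_i)_{i\in S}$ and $\delta_S=\sum_{i<j\text{ in }S}\val(\gamma_i-\gamma_j)$.

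\begin{intro}[Theorem \ref{factorization}]\label{main factorization}
In the ring $\bq(\!(z)\!)[x_1,\dots,x_{d+1}]/(x_1^2,\dots,x_{d+1}^2)$, with $x^S=\prod_{i\in S}x_i$ and with $\CT$ the constant term in $z$,
$$
\sum_S q^{-\delta_S}|F_{\gamma_S}(\fq)|\,x^S=\exp\bigg(\CT\,\log\sum_S\frac{P_S(z^{-1})}{(1-z)^{|S|}}\,x^S\bigg).
$$
\end{intro}

The proof splits a lattice at the minimum of a submodular function, in the spirit of the Arthur--Kottwitz reduction of \cite{c1}, and concludes by the Wiener--Hopf argument for Spitzer's identity \cite{s}. The idea of counting a positive part and taking a logarithm is borrowed from Mozgovoy and Schiffmann \cite{ms}.

The recursion has close predecessors. For counts that ignore the index, there are those of Kivinen and Tsai \cite{kt} and of Oblomkov \cite{o1}, obtained by harmonic analysis. The closest is Oblomkov's work \cite{o2} on plane branches. It keeps the index, and it uses the same saturation map (a variant of which he attributes to Tsai) and the same generating subspace as \S\ref{sec homogeneity}. Its local step allows a residual operator that is not nilpotent, so Theorem \ref{transfer} should be regarded in substance as a point-counting case of that step. The argument of \cite{o2} is motivic, and goes through graded chains, pavings of graded Quot schemes, a lifting degree by degree, and the theory of subspace profiles (for which see \cite{ar,r}). We replace these by one average and one exact sequence on $\bp^1$. The surjectivity behind our average is dual to the one behind his lifting, and the invariance we obtain is the feedback equivalence of linear control theory \cite{b}.

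None of these results is used below. Apart from standard algebra, we quote two classical facts: the inequalities defining Arthur's convex hull, which serve only to unwind the definition of $F_\gamma$, and the splitting of vector bundles on $\bp^1$. The theorems of \cite{c2} on germ expansions are bypassed, and we do not reprove them.

\subsection*{Notations and conventions}

\paragraph*{Lattices}
Let $E=\{1,\dots,d+1\}$. For $U\subset S\subset E$, we view $F^U$ as a subspace of $F^S$, and $\pr_U:F^S\to F^U$ is the coordinate projection. The \emph{index} of a lattice $L=g\co^S$ is $\ell(L)=\val(\det g)$. Let $\xx_S$ be the set of $\gamma_S$-stable lattices in $F^S$, and put
$$
\phi_U(L)=\ell(\pr_UL)-\delta_U,\qquad L\in\xx_S,\ U\subset S.
$$
Thus $\phi_\emptyset=0$, and $L\subset\co^S$ if and only if $\phi_{\{i\}}(L)\ge0$ for all $i\in S$. Both $\xx_\emptyset$ and $F_{\gamma_\emptyset}$ are a point. A bar denotes reduction modulo $\ep$.

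\paragraph*{Partitions}
The \emph{Jordan type} of an operator at an eigenvalue is the partition formed by the sizes of its Jordan blocks there. For $\mu=(\mu_1\ge\mu_2\ge\cdots)$, let $b(\mu)=\sum_i(i-1)\mu_i$. The centralizer of a nilpotent matrix of type $\mu$ has dimension $|\mu|+2b(\mu)$. So in (\ref{def Delta}), the class $u$ is given by one partition $\mu$ for each block of $M$, and $d^M(u)$ is the sum of the $b(\mu)$.

\section{The stable lattices}\label{sec lattices}

A Borel subgroup $B$ containing the diagonal torus amounts to an ordering $(i_1,\dots,i_{d+1})$ of $E$. The Iwasawa decomposition attaches to a lattice $L\subset F^E$ the vector $H_B(L)=h\in\bz^E$ given by $h_{i_1}+\dots+h_{i_j}=\ell(\pr_{\{i_1,\dots,i_j\}}L)$ for all $j$. These vectors form a positive orthogonal set, and by \cite[\S3]{a} their convex hull is
$$
\ec(L)=\Big\{h\in\br^E\ \Big|\ \sum_{i\in U}h_i\ge\ell(\pr_UL)\text{ for all }U\subset E,\text{ with equality for }U=E\Big\}.
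$$
Each of these inequalities is an equality at some $H_B(L)$. By definition, $F_\gamma(\fq)$ consists of the $L\in\xx_E$ with $\ec(L)\subset\ec(x_0)$ and $\ell(L)=\ell(x_0)$. Here $x_0\in\xx_E$ is a lattice such that $\gamma$ is regular on $x_0/\ep x_0$, that is, a cyclic $\co[\gamma]$-module. Such lattices differ by diagonal matrices, so we may take $x_0=\co[\gamma]\cdot(1,\dots,1)$. The Vandermonde determinant gives $\ell(\pr_Ux_0)=\delta_U$. The same holds with any $S$ in place of $E$, and therefore
\begin{equation}\label{F lattice}
F_{\gamma_S}(\fq)=\{L\in\xx_S\mid \phi_U(L)\ge0\text{ for all }U\subset S,\ \phi_S(L)=0\}.
\end{equation}

For $U\subset S$ with complement $U^c=S\setminus U$, put $\chi_U(x)=\prod_{i\in U}(x-\gamma_i)$ and
$$
L^U=\chi_U(\gamma_{U^c})^{-1}\big(L\cap F^{U^c}\big)\in\xx_{U^c},\qquad L\in\xx_S.
$$
The next lemma restates for lattices the parabolic reduction of Kazhdan and Lusztig \cite{kl} and an inequality of Goresky, Kottwitz and MacPherson \cite{gkm}.

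\begin{lem}\label{descent}
Let $U,U'\subset S$.
\begin{enumerate}
\item[\textup{(1)}] Every fiber of $\xx_S\to\xx_U\times\xx_{U^c}$, $L\mapsto(\pr_UL,L^U)$, has $q^{\delta_S-\delta_U-\delta_{U^c}}$ elements.
\item[\textup{(2)}] $\phi_W(L^U)=\phi_{U\cup W}(L)-\phi_U(L)$ for $W\subset U^c$.
\item[\textup{(3)}] $\phi_{U\cup U'}(L)+\phi_{U\cap U'}(L)\le\phi_U(L)+\phi_{U'}(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The lattices with $\pr_UL=L_1$ and $L\cap F^{U^c}=L_2$ correspond, by taking graphs, to the elements $f$ of $\Hom_F(F^U,F^{U^c})/\Hom_\co(L_1,L_2)$. When $L_1,L_2$ are stable, $L$ is stable if and only if $\gamma f-f\gamma=0$ in this quotient. The number of solutions is $q^v$, where $v$ is the valuation of the determinant $\prod_{i\in U,\,j\in U^c}(\gamma_j-\gamma_i)$ of $f\mapsto\gamma f-f\gamma$.

(2) The kernel of $\pr_{U\cup W}L\to\pr_UL$ is $\pr_W(L\cap F^{U^c})=\chi_U(\gamma_W)\,\pr_WL^U$. The index is additive, and $\val\det\chi_U(\gamma_W)=\delta_{U\cup W}-\delta_U-\delta_W$.

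(3) Let $U_0=U\cap U'$ and $W=U'\setminus U$. The operator $\chi_{U\setminus U_0}(\gamma)$ maps $L\cap F^{U_0^c}$ into $L\cap F^{U^c}$. Hence $\pr_WL^{U_0}\subset\pr_WL^U$ and $\phi_W(L^U)\le\phi_W(L^{U_0})$. Now apply (2).
\end{proof}

Call $L\in\xx_S$ \emph{normalized} if $\pr_{\{i\}}L=\co$ for all $i\in S$. The group $\bz^S$ acts freely on $\xx_S$ through the matrices $\diag(\ep^{a_i})$, and each orbit contains exactly one normalized lattice. Define
\begin{equation}\label{def P}
P_S(w)=P_S(\gamma;w)=q^{-\delta_S}\sum_{L}w^{-\phi_S(L)}=(w/q)^{\delta_S}\sum_Lw^{-\ell(L)},
\end{equation}
where $L$ runs over the normalized lattices in $\xx_S$.

\begin{cor}\label{P at 1}
$P_S$ is a polynomial in $w$, and $P_S(1)=1$.
\end{cor}

\begin{proof}
Iterating Lemma \ref{descent}(1) gives a $\bz^S$-equivariant map $\xx_S\to\prod_{i\in S}\xx_{\{i\}}=\bz^S$ with fibers of cardinality $q^{\delta_S}$. So there are $q^{\delta_S}$ orbits. For $L$ normalized, Lemma \ref{descent}(3) gives $\phi_S(L)\le\sum_i\phi_{\{i\}}(L)=0$.
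\end{proof}

\section{Homogeneity of the lattice counts}\label{sec homogeneity}

A lattice $L$ stable under $\ep\gamma$ has a \emph{saturation} $\co[\gamma]L$, which is stable under $\gamma$. We count the lattices with a given saturation.

\subsection{The fibers of the saturation}

Let $\kk=\mathrm{End}_\co(\co^m)$ and let $\lambda$ be a partition of $m$. For $X\in\kk$ and a lattice $L\subset\co^m$, we say that the pair $(X,L)$ is \emph{of type $\lambda$} if
$$
\co[X]L=\co^m,\qquad \ep XL\subset L,\qquad \ep X\text{ is nilpotent of Jordan type }\lambda\text{ on }L/\ep L.
$$
These conditions force $\co^m=\sum_{i<m}X^iL\subset\ep^{1-m}L$, so only finitely many $L$ can occur. Put
$$
c_\lambda(X)=\sum_{L:\ (X,L)\text{ of type }\lambda}w^{-\ell(L)}.
$$

\begin{thm}\label{transfer}
Suppose that the eigenvalues of $\bar X$ lie in $k$, and let $\mu^1,\dots,\mu^r$ be its Jordan types at the distinct eigenvalues. Then $c_\lambda(X)$ depends only on $\lambda,\mu^1,\dots,\mu^r$.
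\end{thm}

We shall write it as $c_\lambda(\mu^1,\dots,\mu^r;w)$, empty partitions $\mu^j$ being ignored.

Call a subspace $V\subset k^m$ \emph{generating} if $k[\bar X]V=k^m$. Let $c_\lambda(X,V)$ be the contribution to $c_\lambda(X)$ of the lattices with image $V$ in $k^m$. Then $c_\lambda(X)$ is the sum of the $c_\lambda(X,V)$ over the generating $V$, and
\begin{equation}\label{conj}
c_\lambda(gXg^{-1},\bar gV)=c_\lambda(X,V),\qquad g\in\gl_m(\co).
\end{equation}

\begin{lem}\label{feedback}
Let $V$ be generating, and let $J=\{f\in\kk\mid\bar f(k^m)\subset V\}$. Then $c_\lambda(X',V)=c_\lambda(X,V)$ for all $X'\in X+J$.
\end{lem}

\begin{proof}
Fix a lattice $L\subset\co^m$ with image $V$ and put $J_L=\Hom_\co(\co^m,L)$. Both $J_L$ and $J=J_L+\ep\kk$ are right ideals of $\kk$. Whether $(Y,L)$ is of type $\lambda$ depends only on $Y$ modulo $J_L$. Indeed, an element $f\in J_L$ preserves every module between $L$ and $\co^m$, and $\ep fL\subset\ep L$.

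Let $h$ be uniformly distributed in $\kk$ and put $g=1+\ep h$. We claim that $gXg^{-1}$ is uniformly distributed in the finite set $(X+J)/J_L$. For $Y\in X+J$,
$$
gXg^{-1}\in Y+J_L\iff gX-Yg\in J_L\iff \ep(hX-Yh)\equiv Y-X\pmod{J_L}.
$$
The last condition is a linear equation for $h$ with values in $J/J_L=\ep(\kk/J_L)$. It has probability $|J/J_L|^{-1}$, provided that $h\mapsto hX-Yh$ maps $\kk$ onto $\kk/J_L$. By Nakayama's lemma this may be checked modulo $J$, where the map becomes $h\mapsto hX-Xh$. Now $\kk=\sum_iX^iJ$ because $V$ is generating, and for $f\in J$ the element $X^if$ differs from $fX^i\in J$ by a commutator with $X$. This proves the claim.

Averaging (\ref{conj}) over $h$, we obtain
$$
c_\lambda(X,V)=\sum_{L\text{ with image }V}w^{-\ell(L)}\,\frac{\vol\{Y\in X+J\mid (Y,L)\text{ is of type }\lambda\}}{\vol(J)}.
$$
The subspace $V$ is generating for $X'$ as well, and the right hand side is the same for $X$ and $X'$.
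\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Regard the $k[x]$-module $(k^m,\bar X)$ as a torsion sheaf $Q$ on $\bp^1_k$. A generating subspace $V$ defines a vector bundle $\ce_V$, with $H^0(\ce_V)=0$, by the exact sequence
$$
0\to\ce_V\to V\otimes\co_{\bp^1}\to Q\to0.
$$
The sequence identifies $H^1(\ce_V(-1))$ with $k^m$ and $H^1(\ce_V)$ with $k^m/V$. The sections $1$ and $x$ of $\co_{\bp^1}(1)$ induce between them the projection $p$ and the map $p\bar X$. Hence, if $(X,V)$ and $(X',V')$ have isomorphic bundles, there is $g\in\gl_m(\co)$ such that $\bar gV=V'$ and $\bar X'-\bar g\bar X\bar g^{-1}$ has its image in $V'$. By (\ref{conj}) and Lemma \ref{feedback}, $c_\lambda(X,V)$ thus depends only on $\lambda$ and the isomorphism class of $\ce_V$.

It remains to count the $V$ with a given bundle. Let $N_Q(\cf,\ce)$ be the number of surjections from a vector bundle $\cf$ onto $Q$ with kernel isomorphic to $\ce$. If $\ce$ has rank $s$ and $H^0(\ce)=0$, a surjection $\co_{\bp^1}^s\to Q$ with kernel $\ce$ is injective on global sections. So the number of $V$ with $\ce_V\cong\ce$ is $N_Q(\co_{\bp^1}^s,\ce)/|\gl_s(k)|$.

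If $Q_1$ and $Q_2$ have disjoint supports, a surjection $\cf\to Q_1\oplus Q_2$ is the same as a surjection $f:\cf\to Q_1$ together with a surjection $\ker f\to Q_2$. Therefore
$$
N_{Q_1\oplus Q_2}(\cf,\ce)=\sum_{\ce'}N_{Q_1}(\cf,\ce')\,N_{Q_2}(\ce',\ce),
$$
the sum being over isomorphism classes. Finally, every vector bundle on $\bp^1_k$ is a direct sum of line bundles $\co_{\bp^1}(j)$ \cite{hm}, hence is isomorphic to its translates. So if $Q_1$ is supported at one point of $k$, the function $N_{Q_1}$ depends on its Jordan type but not on the point. It follows that $N_Q$ depends only on $\mu^1,\dots,\mu^r$.
\end{proof}

\begin{prop}\label{triangular}
For partitions $\lambda,\mu$ of $m$, we have $c_\lambda(\mu;w)=0$ unless $\lambda\le\mu$ in the dominance order, and $c_\mu(\mu;1)=q^{\binom m2-b(\mu)}$.
\end{prop}

\begin{proof}
By Theorem \ref{transfer} we may take for $X$ a nilpotent Jordan matrix, so that $\co^m=\bigoplus_i\co[X]e_i$ with $\co[X]e_i\cong\co[x]/(x^{\mu_i})$. The rank of $(\ep X)^j$ on $L/\ep L$ is at most its rank on $F^m$, which gives $\lambda\le\mu$.

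Let $\kz$ be the commutant of $X$ in $\kk$, and $L_0=\bigoplus_i\co[\ep X]e_i$. For $f\in\kz^\times$ the pair $(X,fL_0)$ is of type $\mu$. Conversely, let $(X,L)$ be of type $\mu$. The above ranks are then equal, so the kernel of $(\ep X)^j$ in $L$ maps onto its kernel in $L/\ep L$. We can thus lift generators of the Jordan blocks of $L/\ep L$ to vectors $v_i\in L$ with $X^{\mu_i}v_i=0$. The element $f\in\kz$ with $fe_i=v_i$ satisfies $fL_0=L$, and it is invertible because $\co[X]L=\co^m$. Hence
$$
c_\mu(\mu;1)=[\kz^\times:\kz^\times\cap\kz_0],\qquad\text{where }\kz_0=\{f\in\kz\mid fL_0\subset L_0\}.
$$

The $\co$-module $\kz$ has a basis $f_{ijs}$, for $\max(0,\mu_j-\mu_i)\le s<\mu_j$, where $f_{ijs}$ sends $e_i$ to $X^se_j$ and the other generators to $0$. The $\ep^sf_{ijs}$ form a basis of $\kz_0$. Invertibility can be tested on $\co^m/X\co^m$, so it involves only the coordinates with $s=0$. Comparing additive volumes, we find that the index is $q^{\sum s}$, with the sum taken over the basis. The pair $(i,i)$ contributes $\binom{\mu_i}2$ to this sum. For $i<j$, the pairs $(i,j)$ and $(j,i)$ together contribute $\mu_i\mu_j-\mu_j$. The total is $\binom m2-b(\mu)$.
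\end{proof}

\subsection{The recursion}

When the $\gamma_i$, $i\in S$, are all congruent modulo $\ep$, the operator $\gamma$ has a single eigenvalue on $L/\ep L$ for $L\in\xx_S$. We then write $P_S=\sum_\lambda P_{S,\lambda}$, splitting the sum (\ref{def P}) according to the Jordan type $\lambda$ of this operator.

\begin{prop}\label{homogeneity}
Let $S=S_1\sqcup\dots\sqcup S_r$ be the decomposition of $S$ according to the residues $\bar\gamma_i$. Then $P_S=\prod_jP_{S_j}$, and for $a\in\co$,
$$
P_{S,\lambda}(a+\ep\gamma;w)=(w/q)^{\binom{|S|}2}\sum_{\mu^1,\dots,\mu^r}c_\lambda(\mu^1,\dots,\mu^r;w)\prod_{j=1}^rP_{S_j,\mu^j}(\gamma;w),
$$
where $\mu^j$ runs over the partitions of $|S_j|$.
\end{prop}

\begin{proof}
By the Chinese remainder theorem, the projections onto the $F^{S_j}$ belong to $\co[\gamma_S]$. So every $L'\in\xx_S$ is a direct sum of lattices $L'_j\in\xx_{S_j}$. As $\delta_S=\sum_j\delta_{S_j}$, the first assertion follows.

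A lattice $L$ stable under $a+\ep\gamma$ has the same coordinate projections as $L'=\co[\gamma]L$, so one is normalized if and only if the other is. Fix $L'$, and let $\mu^j$ be the Jordan type of $\gamma$ on $L'_j/\ep L'_j$. By Theorem \ref{transfer}, applied to $X=\gamma|_{L'}$, the sum of $w^{-\ell(L)}$ over the $L$ of type $\lambda$ with saturation $L'$ is $w^{-\ell(L')}c_\lambda(\mu^1,\dots,\mu^r;w)$. Sum over $L'$, and note that passing from $\gamma$ to $a+\ep\gamma$ increases $\delta_S$ by $\binom{|S|}2$.
\end{proof}

\section{Counting points by factorization}

We work in the commutative ring $\bq(\!(z)\!)[x_i\mid i\in E]/(x_i^2\mid i\in E)$, where the logarithms and exponentials below are finite sums.

\begin{thm}\label{factorization}
Let $Z=\sum_{S\subset E}(1-z)^{-|S|}P_S(z^{-1})\,x^S$. Then
$$
\sum_{S\subset E}q^{-\delta_S}|F_{\gamma_S}(\fq)|\,x^S=\exp(\CT\log Z).
$$
\end{thm}

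\begin{proof}
Give $L\in\xx_S$ the weight $q^{-\delta_S}z^{\phi_S(L)}x^S$. The stable lattices in $\co^S$ are the translates of the normalized ones by $\bz_{\ge0}^S$. So $Z$ is the total weight of the stable lattices $L\subset\co^S$, for all $S$. Call $L\in\xx_S$
\begin{itemize}
\item \emph{positive} if $\phi_W(L)\ge0$ for all $W\subset S$;
\item \emph{negative} if $L\subset\co^S$ and $\phi_W(L)>\phi_S(L)$ for all $W\subsetneq S$.
\end{itemize}
Let $Z_+$ and $Z_-$ be the total weights of these two classes. Both are subseries of $Z$ containing the term $1$. We claim that $Z=Z_-Z_+$.

For each $L\in\xx_S$ there is a unique $U\subset S$ such that
\begin{equation}\label{minimum}
\phi_W(L)>\phi_U(L)\ \text{ for }W\subsetneq U,\qquad \phi_W(L)\ge\phi_U(L)\ \text{ for }W\supset U.
\end{equation}
For existence, take a minimizer of $W\mapsto\phi_W(L)$ of least cardinality. If $U$ and $U'$ both satisfy (\ref{minimum}), then $\phi_{U\cup U'}\ge\phi_{U'}$, and Lemma \ref{descent}(3) gives $\phi_{U\cap U'}\le\phi_U$. Hence $U\subset U'$, and $U=U'$ by symmetry.

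By Lemma \ref{descent}(2), the second condition in (\ref{minimum}) says that $L^U$ is positive. It implies $\phi_{\{i\}}(L)\ge\phi_{U\cup\{i\}}(L)-\phi_U(L)\ge0$ for $i\notin U$, so that $L\subset\co^S$ if and only if $\pr_UL\subset\co^U$. Thus $L$ lies in $\co^S$ and satisfies (\ref{minimum}) exactly when $\pr_UL$ is negative and $L^U$ is positive. By Lemma \ref{descent}(1) and (2), the lattices with given $\pr_UL$ and $L^U$ have as total weight the product of the weights of these two. This proves the claim.

Now $Z_--1$ involves only strictly negative powers of $z$ (take $W=\emptyset$), and $Z_+$ only nonnegative powers. Therefore
$$
\CT\log Z=\CT\log Z_-+\CT\log Z_+=\log\big(Z_+|_{z=0}\big).
$$
By (\ref{F lattice}), $Z_+|_{z=0}$ is the left hand side of the theorem.
\end{proof}

For a partition $\pi$ of the set $E$, introduce one variable $w_S$ for each block $S\in\pi$, and let $\theta_S=w_S\,\partial/\partial w_S$. We write $|_{w=1}$ for setting all these variables to $1$.

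\begin{cor}\label{F from P}
There are polynomials $\Theta_\pi\in\bq[\theta_S\mid S\in\pi]$ of degree at most $d$, independent of $\gamma$, such that
$$
|F_\gamma(\fq)|=\sum_\pi\Theta_\pi\Big(q^{\delta_E}\prod_{S\in\pi}P_S(w_S)\Big)\Big|_{w=1}.
$$
\end{cor}

\begin{proof}
Let $T\subset E$ have $m\ge1$ elements. The coefficient of $x^T$ in $\log Z$ is a universal linear combination of the series $(1-z)^{-m}\prod_{S\in\rho}P_S(z^{-1})$, for $\rho$ a partition of $T$. For $e\ge0$ we have $\CT\big(z^{-e}(1-z)^{-m}\big)=\binom{e+m-1}{m-1}$, a polynomial of degree $m-1$ in $e$. Since the $P_S$ are polynomials, the constant term of the above series is
$$
\binom{m-1+\sum_{S\in\rho}\theta_S}{m-1}\prod_{S\in\rho}P_S(w_S)\Big|_{w=1}.
$$
The coefficient of $x^E$ in $\exp(\sum_Ta_Tx^T)$ is the sum of the products $a_{T_1}\cdots a_{T_s}$ over the partitions $\{T_1,\dots,T_s\}$ of $E$. Each product gives operators of degree $\sum_j(|T_j|-1)\le d$.
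\end{proof}

\section{Rationality from the recursion}

\subsection{Generating series of the lattice counts}

Fix a partition $\pi$ of $E$, and let $R=\bq[w_S^{\pm1}\mid S\in\pi][t_1,\dots,t_d]$. For an interval $I\subset E$, let $M_I\subset\gl_{|I|}$ be the Levi subgroup whose blocks are the nonempty sets $S\cap I$, $S\in\pi$.

\begin{thm}\label{series P}
The product $q^{\delta_E}\prod_{S\in\pi}P_S(w_S)$ depends only on the root valuation datum of $\gamma$. Let $\Phi_\pi$ be its generating series over $\bnn\in\bz_{\ge0}^d$. There are $D_I\in R$, indexed by the intervals with $|I|\ge2$, such that $\big(\prod_ID_I\big)\Phi_\pi\in R$ and
$$
D_I|_{w=1}=\prod_u\Big(1-q^{\binom{|I|}2-d^{M_I}(u)}\,t_I\Big),
$$
where $u$ runs over the nilpotent classes of $M_I$.
\end{thm}

\begin{proof}
For an interval $I$, consider a matrix $\gamma=\diag(\gamma_i)_{i\in I}$ whose root valuation datum has only positive entries. Let $v_I(\gamma)$ be the vector with coordinates
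$$
q^{\delta_I}\prod_{S\in\pi}P_{S\cap I,\lambda_S}(\gamma;w_S),
$$
indexed by the families of partitions $\lambda_S$ of $|S\cap I|$, that is, by the nilpotent classes of $M_I$. If $|I|=1$, then $v_I=1$. If $|I|\ge2$, write the datum as $\bnn+(1,\dots,1)$. Then $\gamma=a+\ep\gamma'$, where $a\in\co$ and $\gamma'$ has datum $\bnn$. Cut $I$ between $i$ and $i+1$ whenever $n_i=0$. The resulting intervals $I_1,\dots,I_r$ are the classes of indices with the same residue $\bar\gamma'_i$, and $\bnn$ is positive on each of them. Proposition \ref{homogeneity}, applied to every $S\cap I$, gives
\begin{equation}\label{recursion}
v_I(\gamma)=C_{I_1,\dots,I_r}\big(v_{I_1}(\gamma')\otimes\dots\otimes v_{I_r}(\gamma')\big),
\end{equation}
where the matrix $C_{I_1,\dots,I_r}$ has the entries
$$
q^{\binom{|I|}2}\prod_{S\in\pi}(w_S/q)^{\binom{|S\cap I|}2}\,c_{\lambda_S}(\mu_S^1,\dots,\mu_S^r;w_S).
$$
This matrix depends only on $\pi$ and the intervals. By induction on the sum of the entries of the datum, $v_I(\gamma)$ depends only on the datum.

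Let $G_I$ be the generating series of $v_I$ over the positive data on $I$, so that $G_I=1$ for $|I|=1$. For $|I|\ge2$, sum (\ref{recursion}) over $\bnn$ and move the term $r=1$ to the left:
$$
(1-t_IC_I)\,G_I=t_I\sum_{r\ge2}\ \sum_{I_1,\dots,I_r}C_{I_1,\dots,I_r}\big(G_{I_1}\otimes\dots\otimes G_{I_r}\big).
$$
The inner sum is over the ways to cut $I$ into $r$ consecutive intervals. Put $D_I=\det(1-t_IC_I)$. The $I_j$ are disjoint, so Cramer's rule and induction on $|I|$ show that $\big(\prod_{I'\subset I}D_{I'}\big)G_I$ has coordinates in $R$. By Proposition \ref{triangular}, the matrix $C_I|_{w=1}$ is triangular with diagonal entries $q^{\binom{|I|}2-\sum_Sb(\lambda_S)}$. This gives the stated value of $D_I|_{w=1}$.

Finally, let $\gamma$ have an arbitrary datum on $E$, whose zeros cut $E$ into $I_1,\dots,I_r$. Write $\langle v\rangle$ for the sum of the coordinates of a vector $v$. The first assertion of Proposition \ref{homogeneity} gives $q^{\delta_E}\prod_SP_S(w_S)=\prod_j\langle v_{I_j}(\gamma)\rangle$, which depends only on the datum. Hence $\Phi_\pi$ is the sum of the products $\prod_j\langle G_{I_j}\rangle$ over all the ways to cut $E$, and the theorem follows.
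\end{proof}

\subsection{Generating series of the fundamental domains}

\begin{thm}\label{rationality}
The number $|F_\gamma(\fq)|$ depends only on the root valuation datum of $\gamma$, and $F(\btt)\prod_I\Delta_I^{\,d}$ is a polynomial.
\end{thm}

\begin{proof}
Corollary \ref{F from P} and Theorem \ref{series P} give the first assertion, together with
$$
F(\btt)=\sum_\pi(\Theta_\pi\Phi_\pi)|_{w=1}.
$$
We bound the denominator of each term. Fix $\pi$, and put $D=\prod_ID_I$ and $\mathcal M=R+R\Phi_\pi$. Since $D\Phi_\pi\in R$, we have $D\,\theta_S\Phi_\pi=\theta_S(D\Phi_\pi)-(\theta_SD)\Phi_\pi\in\mathcal M$. By the Leibniz rule, $\theta_S$ then maps $D^{-j}\mathcal M$ into $D^{-j-1}\mathcal M$ for all $j\ge0$. As $\Theta_\pi$ has degree at most $d$,
\begin{equation}\label{module}
D^d\,\Theta_\pi\Phi_\pi\in R+R\Phi_\pi.
\end{equation}

By Corollary \ref{P at 1}, $\Phi_\pi|_{w=1}$ is the generating series of $q^{\delta_E}$, whatever $\pi$ is. Theorem \ref{series P} for the partition into singletons shows that its denominator divides $\prod_I\beta_I$, where $\beta_I=1-q^{\binom{|I|}2}t_I$. So by (\ref{module}), the denominator of $(\Theta_\pi\Phi_\pi)|_{w=1}$ divides $\prod_I\beta_I\,(D_I|_{w=1})^d$.

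Now $D_I|_{w=1}$ is the factor of $\Delta_I$ indexed by $M_I$. Since $|I|\ge2$, the product (\ref{def Delta}) involves at least one other Levi subgroup, and the regular nilpotent class of that subgroup contributes $\beta_I$. Hence $\beta_I\cdot D_I|_{w=1}$ divides $\Delta_I$, which finishes the proof.
\end{proof}

\begin{rem}
Take $\gl_3$ and $\bnn=(1,1)$. One finds $qP_S=w+q-1$ for $|S|=2$, and
$$
q^3P_E=w^3+(q^2+q-2)w^2+(q-1)^2w+q(q-1)^2.
$$
The coefficient of $x^S$ in $\CT\log Z$ is then $1$, $q^{-1}$ and $q^{-3}(1+q+q^2)$ for $|S|=1,2,3$ respectively. Theorem \ref{factorization} gives
$$
|F_\gamma(\fq)|=q^3+3q^2+(1+q+q^2)=1+q+4q^2+q^3.
$$
This agrees with the Poincar\'e polynomial that Chen obtains from an affine paving \cite{c1,c2}.
\end{rem}

\end{document}
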